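# A short proof of the volume-order upper large deviations for the maximal flow through a domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerf and Théret proved that, in first passage percolation with an exponential moment, the upper large deviations of the maximal flow through a domain of $\mathbb R^d$ are of volume order. We give a short proof with the same hypotheses and the same constant. One summation by parts bounds $n$ times the flow by a sum of $O(n^d)$ random variables with finite range of dependence, and Chernoff's bound finishes the proof. No cutset is constructed, and no earlier large deviation estimate for flows is used.

## 1. Introduction

### 1.1 Definitions and the theorem

**Flows.** Let $d\ge2$, and write $(x,j)$ for the edge of $\mathbb Z^d$ joining $x$ to $x+e_j$. The edges carry i.i.d. capacities $t(e)\ge 0$. We assume throughout that
$$\mathbb E\exp(\theta t(e))<\infty\quad\text{for some }\theta>0 .$$

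For a finite set $V\subset\mathbb Z^d$, let $E(V)$ be the set of edges with both endpoints in $V$. Let $S,T\subset V$ be disjoint. A *stream* from $S$ to $T$ in $V$ is a real function $f$ on the edges of $\mathbb Z^d$ such that $|f|\le t$, $f=0$ outside $E(V)$, and
$$\operatorname{div}f(x):=\sum_{j=1}^d\big(f(x,j)-f(x-e_j,j)\big)=0\qquad\text{for all }x\in\mathbb Z^d\setminus(S\cup T).$$
Its value is $\operatorname{val}(f)=\sum_{x\in S}\operatorname{div}f(x)$. The *maximal flow* is the largest value of a stream.

**The flow constant.** Let $v$ be a unit vector and $A$ a closed $(d-1)$-dimensional rectangle in a hyperplane $\{x\cdot v=a\}$. Consider the lattice points of the cylinder $\operatorname{cyl}(A,h)=A+[-h,h]v$. Among those with a neighbour outside the cylinder, call sources the ones with $x\cdot v<a$, and sinks the ones with $x\cdot v>a$. Let $\tau(A,h)$ be the maximal flow from the sources to the sinks in the cylinder. The flow constant is defined by
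$$\nu(v)=\lim_{L\to\infty}\frac{\mathbb E\,\tau(LA,L)}{\mathcal H^{d-1}(LA)}. \tag{1}$$
When $\mathbb E\,t(e)<\infty$, this limit exists, is finite, and depends on $A$ only through $v$ (Rossignol and Théret [7, Proposition 3.5]). This definition is the only fact about first passage percolation that we use.

**The domain.** Let $\Omega\subset\mathbb R^d$ be open, bounded and connected. Assume that its boundary $\Gamma$ is piecewise $C^1$, so that it is contained in finitely many $C^1$ hypersurfaces $M_1,\dots,M_p$. Let $\Gamma^1,\Gamma^2$ be relatively open subsets of $\Gamma$ at positive distance from each other.

Put $\Omega_n=\{x\in\mathbb Z^d/n: d_\infty(x,\Omega)<1/n\}$. Let $\Gamma_n^i$ be the set of $x\in\Omega_n$ that have a neighbour outside $\Omega_n$ and satisfy $d_\infty(x,\Gamma^i)<1/n\le d_\infty(x,\Gamma^{3-i})$. Let $\phi_n$ be the maximal flow from $n\Gamma^1_n$ to $n\Gamma^2_n$ in $n\Omega_n$.

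**The constant.** A set $P\subset\mathbb R^d$ is *polyhedral* if $\partial P$ lies in finitely many hyperplanes. These hyperplanes cut $\mathbb R^d$ into open convex cells, each contained in $P$ or disjoint from it. The *faces* $F_1,\dots,F_m$ of $P$ are the facets of these cells that have $P$ on exactly one side. Let $v_i$ be the exterior unit normal on $F_i$. For a bounded Borel set $U$, put
$$\mathcal I_U(P)=\int_{\partial P\cap U}\nu(v_P)\,d\mathcal H^{d-1}=\sum_{i=1}^m\nu(v_i)\,\mathcal H^{d-1}(F_i\cap U)<\infty .$$

Call $P$ *separating* if $\overline{\Gamma^1}$ lies in the interior of $P$ and $\overline{\Gamma^2}$ lies in the interior of $\mathbb R^d\setminus P$. Call $P$ *transverse* if, at every point of $\partial P\cap\Gamma$, no normal to $\partial P$ is collinear with a normal to $\Gamma$. We keep the convention of [1, Section 3]: the normals at a singular point are the limits of normals at nearby points, and there are finitely many of them. Define
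$$\widetilde\phi_\Omega=\inf\{\mathcal I_\Omega(P): P\text{ polyhedral, separating and transverse}\}.$$

**Theorem 1** (Cerf and Théret [1]). *The constant $\widetilde\phi_\Omega$ is finite, and for every $\lambda>\widetilde\phi_\Omega$,*
$$\limsup_{n\to\infty}\frac1{n^d}\log\mathbb P\big[\phi_n\ge\lambda n^{d-1}\big]<0 .$$

### 1.2 Previous work

The model goes back to Kesten [6]. Théret proved volume-order upper deviations for straight cylinders [9] and then for tilted cylinders [10, Theorem 4]. She stacks slabs of small cylinders and glues their cutsets together.

The proof of Theorem 1 in [1] takes the tilted-cylinder theorem as an input and adds a second construction. It enlarges $\Omega$ to a domain transverse to $\partial P$, builds order $n$ disjoint cutsets near $\partial P$, and almost tiles $\partial P$ with disjoint cylinders. It then joins the cutsets of these cylinders using two families of extra edges. These edges have to be counted along the faces of $P$, at its corners, and at the boundary of the domain. To my knowledge, [1] together with [10] is the only existing proof of Theorem 1 in this generality.

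Under additional geometric assumptions, $\widetilde\phi_\Omega$ is the almost sure limit of $\phi_n/n^{d-1}$ [2]. For bounded capacities and Lipschitz domains, Cerf and Théret [3] later proved a law of large numbers for maximal streams, and Dembin and Théret [4] proved a full large deviation principle at speed $n^d$. These later works do not cover the hypotheses of Theorem 1.

### 1.3 What is new

The contribution of this paper is the proof. It gives directly the following more general statement, which needs neither regularity nor transversality. Write $N_\delta(U)$ for the open Euclidean $\delta$-neighbourhood of $U$.

**Theorem 2.** *Let $\Omega,\Gamma^1,\Gamma^2$ be any bounded subsets of $\mathbb R^d$. Let $\phi_n$ be the maximal flow from $S_n$ to $T_n$ in $V_n$, where for every $\delta>0$ and all large $n$,*
$$V_n/n\subset N_\delta(\Omega),\qquad S_n/n\subset N_\delta(\Gamma^1),\qquad T_n/n\subset N_\delta(\Gamma^2).$$
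*Let $P$ be a separating polyhedral set and let $\lambda>\mathcal I_{\overline\Omega}(P)$. Then there is $c>0$ such that $\mathbb P[\phi_n\ge\lambda n^{d-1}]\le \exp(-cn^d)$ for all large $n$.*

Taking for $\Omega$ a cylinder and for $P$ a half-space gives the tilted-cylinder theorem for heights proportional to $n$. This is the case used in [1], so that input is reproved here rather than assumed.

The idea is to bound streams instead of building cutsets. The flux of a stream across the middle of a small cylinder is at most the $\tau$ of that cylinder. These inequalities are linear in the stream, so we can add them, with nonnegative weights, over *all* lattice translates of the cylinder. The translates may overlap, cross the corners of $P$, or stick out of $\Omega$. Thus nothing has to be tiled or glued, and the boundary of $\Omega$ needs no treatment. Suitable weights come from the gradient of a mollification of $\mathbf 1_P$. The result is the deterministic inequality (7), which is the new step.

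Several ingredients have earlier sources. Comparing a stream with maximal flows in cylinders is how [3] obtains the capacity constraint on limiting streams. Cylinders of fixed size are used in [9, 10]. Pairing a flow with a gradient is the easy half of continuous max-flow min-cut duality [8]. Splitting a finitely dependent sum into independent classes goes back to Hoeffding [5].

## 2. The flux through one cylinder

For functions on edges, write $\langle f,g\rangle=\sum_e f(e)g(e)$. For $\psi:\mathbb Z^d\to\mathbb R$, put $D\psi(x,j)=\psi(x)-\psi(x+e_j)$. If $f$ is a stream from $S$ to $T$, and $\psi=1$ on $S$ and $\psi=0$ on $T$, then summation by parts gives
$$\operatorname{val}(f)=\sum_x\psi(x)\operatorname{div}f(x)=\langle f,D\psi\rangle. \tag{2}$$
For a function $\chi$ on edges and $z\in\mathbb Z^d$, write $\chi^z(x,j)=\chi(x-z,j)$.

**Lemma.** *Let $v$ be a unit vector and $\varepsilon>0$. There are a finite set $C\subset\mathbb Z^d$, a deterministic function $\chi$ supported on $E(C)$, and random variables $X(z)$, $z\in\mathbb Z^d$, with the following properties.*

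*(a) $X(z)$ depends only on the capacities in $E(z+C)$ and lies between $0$ and their sum. Moreover $\mathbb E X(z)\le\nu(v)+\varepsilon$.*

*(b) If $|f|\le t$ and $\operatorname{div}f=0$ on $z+C$, then $\langle f,\chi^z\rangle\le X(z)$.*

*(c) $\big|\sum_x\chi(x,j)-v\cdot e_j\big|\le\varepsilon$ for $j=1,\dots,d$.*

**Proof.** Choose a real number $a$ outside the countable set $\{x\cdot v: x\in\mathbb Q^d\}$, and a $(d-1)$-dimensional unit cube $A\subset\{x\cdot v=a\}$. For every integer $L\ge1$, the hyperplane $H=\{x\cdot v=La\}$ contains $LA$ and contains no lattice point. Put
$$C=\operatorname{cyl}(LA,L)\cap\mathbb Z^d,\qquad \psi(x)=\mathbf 1_{\{x\cdot v<La\}},$$
$$\chi=L^{1-d}\,\mathbf 1_{E(C)}\,D\psi,\qquad X(z)=L^{1-d}\,\tau(z+LA,L).$$
We show that these work for large $L$. By translation invariance we may take $z=0$.

(a) Apply (2) to a maximal stream in the cylinder. Since $|D\psi|\le1$, we get $0\le\tau(LA,L)\le\sum_{e\in E(C)}t(e)$. The bound on the mean holds for large $L$ by (1).

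(b) The function $f\mathbf 1_{E(C)}$ has zero divergence at every point of $C$ whose neighbours all lie in $C$. Every other point of $C$ is a source or a sink, since it is not on $H$. So $f\mathbf 1_{E(C)}$ is a stream in the cylinder, and its value is at most $\tau(LA,L)$. By (2), that value is $L^{d-1}\langle f,\chi\rangle$.

(c) We have $D\psi(x,j)=\operatorname{sign}(v\cdot e_j)$ if the edge $(x,j)$ crosses $H$, and $D\psi(x,j)=0$ otherwise. If $v\cdot e_j=0$, there is nothing to prove.

Otherwise, each lattice line parallel to $e_j$ contains exactly one edge crossing $H$. This edge belongs to $E(C)$ only if the line meets $LA$. It does belong to $E(C)$ if the line meets the concentric cube of side $L-2$. The projections of these two cubes along $e_j$ are translates of $L\Pi$ and $(L-2)\Pi$, where $\Pi\subset\mathbb R^{d-1}$ is a fixed parallelepiped of volume $|v\cdot e_j|$. Each projection contains $|v\cdot e_j|L^{d-1}+O(L^{d-2})$ lattice points. Hence $\sum_x\chi(x,j)=v\cdot e_j+O(1/L)$. ∎

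## 3. Proof of Theorem 2

### Step 1. Smooth the set $P$

Choose $\delta>0$ so small that $N_{2\delta}(\Gamma^1)\subset P$, that $N_{2\delta}(\Gamma^2)\cap P=\emptyset$, and that the sets $F_i'=F_i\cap N_{2\delta}(\Omega)$ satisfy
$$\sum_i\nu(v_i)\,\mathcal H^{d-1}(F_i')<\lambda. \tag{3}$$
The last condition can be met because $F_i'$ has finite measure and decreases to $F_i\cap\overline\Omega$ as $\delta\downarrow0$.

Let $\rho\ge0$ be a smooth function with integral $1$, supported in the open ball of radius $\delta$ about $0$. Define
$$u(x)=\int_P\rho(x-y)\,dy,\qquad g_i(x)=\int_{F_i'}\rho(x-y)\,d\mathcal H^{d-1}(y).$$
The function $u$ is smooth with bounded derivatives. It equals $1$ on $N_\delta(\Gamma^1)$ and $0$ on $N_\delta(\Gamma^2)$. Each $g_i$ is smooth, nonnegative and compactly supported. It vanishes on $N_\delta(\Gamma^1\cup\Gamma^2)$, and $\int g_i=\mathcal H^{d-1}(F_i')$.

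By the divergence theorem, $-\nabla u(x)=\sum_i v_i\int_{F_i}\rho(x-y)\,d\mathcal H^{d-1}(y)$. If $x\in N_\delta(\Omega)$, only points $y\in F_i'$ contribute. Therefore
$$-\nabla u=\sum_i g_i\,v_i\qquad\text{on }N_\delta(\Omega). \tag{4}$$

Put $\kappa=1+\sum_i\sup g_i$. Fix an integer $R$ with $N_{3\delta}(\Omega)\subset[-R,R)^d$, and let $B_n=\mathbb Z^d\cap[-Rn,Rn)^d$. For large $n$, the box $B_n$ contains $V_n$ and every $z\in\mathbb Z^d$ with $g_i(z/n)\ne0$ for some $i$. By (3), we can fix $\varepsilon>0$ and $\lambda'$ such that
$$\sum_i(\nu(v_i)+\varepsilon)\,\mathcal H^{d-1}(F_i')+\kappa\varepsilon\, d\,(2R)^d\,\mathbb E\,t(e)<\lambda'<\lambda. \tag{5}$$
Let $C_i,\chi_i,X_i$ be given by the Lemma for $v_i$ and $\varepsilon$. From now on only $n$ varies, and it is taken large.

### Step 2. A deterministic bound on the flow

Put $\psi_n(x)=u(x/n)$ and
$$b_n=\sum_i\sum_{z\in\mathbb Z^d}g_i(z/n)\,\chi_i^z .$$
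Uniformly over $(x,j)\in E(V_n)$, we have
$$n\,D\psi_n(x,j)=\sum_i g_i(x/n)\,v_i\cdot e_j+O(1/n),$$
$$b_n(x,j)=\sum_i g_i(x/n)\sum_y\chi_i(y,j)+O(1/n).$$
The first line follows from Taylor's formula and (4). The second holds because $g_i$ is Lipschitz and $\chi_i$ has finite support. By part (c) of the Lemma and the choice of $\kappa$, for large $n$,
$$|n\,D\psi_n-b_n|\le\kappa\varepsilon\qquad\text{on }E(V_n). \tag{6}$$

Let $f$ be a maximal stream from $S_n$ to $T_n$ in $V_n$. For large $n$ we have $\psi_n=1$ on $S_n$ and $\psi_n=0$ on $T_n$. So (2) and (6) give
$$n\phi_n=\langle f,nD\psi_n\rangle\le\sum_i\sum_z g_i(z/n)\,\langle f,\chi_i^z\rangle+\kappa\varepsilon\sum_{e\in E(V_n)}t(e).$$

If $g_i(z/n)\neq0$, then $z/n$ is at distance at least $\delta$ from $\Gamma^1\cup\Gamma^2$. For large $n$, every such $z$ is at distance at least $\delta n/2$ from $S_n\cup T_n$, so $\operatorname{div}f=0$ on $z+C_i$. This is true even if $z+C_i$ is not contained in $V_n$. Part (b) of the Lemma then gives $\langle f,\chi_i^z\rangle\le X_i(z)$. Since $g_i\ge0$, we conclude that
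$$n\phi_n\le\sum_{z\in B_n}Y_z,\qquad\text{where}\quad Y_z=\sum_i g_i(z/n)\,X_i(z)+\kappa\varepsilon\sum_{j=1}^d t(z,j). \tag{7}$$
This holds for all $n$ beyond a deterministic threshold and for every realization of the capacities.

### Step 3. Chernoff's bound

The Riemann sums $n^{-d}\sum_z g_i(z/n)$ converge to $\mathcal H^{d-1}(F_i')$. So part (a) of the Lemma and (5) give, for large $n$,
$$\sum_{z\in B_n}\mathbb E\,Y_z\le\lambda' n^d .$$

By (a) again, there is an integer $r$ such that $Y_z$ depends only on the capacities of the edges in $z+[-r,r]^d$, and lies between $0$ and a constant times their sum. Neither $r$ nor the constant depends on $n$ or $z$. The exponential moment therefore gives $s_0>0$ and $K<\infty$ such that $\mathbb E[Y_z^2\exp(s_0Y_z)]\le K$ for all $n$ and $z$. Since $\exp(y)\le1+y+y^2\exp(y)$ for $y\ge0$,
$$\mathbb E\exp(sY_z)\le\exp\big(s\,\mathbb E Y_z+Ks^2\big)\qquad(0\le s\le s_0).$$

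Split $B_n$ into its $q=(2r+1)^d$ residue classes modulo $2r+1$. Within one class the $Y_z$ depend on disjoint sets of edges, so they are independent. Hölder's inequality over the $q$ classes gives
$$\mathbb E\exp\Big(\frac sq\sum_{z\in B_n}Y_z\Big)\le\prod_{z\in B_n}\big(\mathbb E\exp(sY_z)\big)^{1/q}\le\exp\Big(\frac sq\big(\lambda'+Ks(2R)^d\big)n^d\Big).$$
By (7) and Markov's inequality,
$$\mathbb P\big[\phi_n\ge\lambda n^{d-1}\big]\le\exp\Big(-\frac sq\big(\lambda-\lambda'-Ks(2R)^d\big)\,n^d\Big).$$
Choosing $s\in(0,s_0]$ with $Ks(2R)^d<\lambda-\lambda'$ proves Theorem 2. ∎

## 4. Proof of Theorem 1

The sets $V_n=n\Omega_n$, $S_n=n\Gamma_n^1$ and $T_n=n\Gamma_n^2$ satisfy the hypothesis of Theorem 2. It remains to match the definition of $\widetilde\phi_\Omega$. This is the only place where the regularity of $\Gamma$ is used.

**The estimate.** Let $\lambda>\widetilde\phi_\Omega$. Choose a separating transverse polyhedral set $P$ with $\mathcal I_\Omega(P)<\lambda$. By transversality, at each point of $F_i\cap\Gamma$ some $M_k$ meets the hyperplane of $F_i$ non-tangentially. For given $i$ and $k$, the points of non-tangential intersection form a $C^1$ manifold of dimension $d-2$, by the implicit function theorem. Hence $\mathcal H^{d-1}(F_i\cap\Gamma)=0$. It follows that $\mathcal I_{\overline\Omega}(P)=\mathcal I_\Omega(P)<\lambda$, and Theorem 2 applies.

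**Finiteness.** It suffices to find one separating transverse polyhedral set. As in [1], we take a union of small cubes.

For $x\in\overline{\Gamma^1}$, choose an orthonormal basis with no vector collinear with any of the finitely many normals to $\Gamma$ at $x$. The basis has the same property at all points of $\Gamma$ close to $x$, because a limit of normals at points tending to $x$ is a normal at $x$. Let $Q_x$ be a closed cube centred at $x$ with these axes. Take it so small that it misses $\overline{\Gamma^2}$ and that the property holds throughout $Q_x\cap\Gamma$.

The interiors of finitely many $Q_x$ cover the compact set $\overline{\Gamma^1}$. The union $P$ of these cubes is polyhedral and separating. Every normal to $\partial P$ at a point $y$ is an axis of one of the cubes containing $y$, so $P$ is transverse. Thus $\widetilde\phi_\Omega\le\mathcal I_\Omega(P)<\infty$. ∎
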